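\documentclass[a4paper,oneside,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\pt}{\partial}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\mathsf{w}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand*\di{\mathop{}\!\mathrm{d}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The Range of Debye Lengths in the Particle Derivation\\ of the Kinetic Isothermal Euler System}
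\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the derivation of the kinetic isothermal Euler system from $N$ ions of radius $r$ in a background of thermalised electrons, in dimensions $d=2,3$, when the Debye length $\e$ vanishes as $N\to\infty$. For independent initial data, Griffin-Pickering and Iacobelli obtained this limit for $\e\geq C(\log\log\log N)^{-1/2}$. We prove three results. First, for smooth Penrose stable solutions the limit holds with no condition on $\e$, provided that $r\geq N^{-\gamma}$ with $\gamma<2/(3d+7)$. Secondly, for analytic data, stable or not, it holds if $\max\{\e,r\}\geq C/\log N$ and $\gamma<1/d$. Lastly, this logarithmic scale is optimal: for $\e=r$ and a homogeneous profile with growth rate $\omega>0$, convergence in Wasserstein distance breaks down at the time $(1+o(1))\,\e\log(N\e^d)/(2\omega)$.
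\end{abstract}

\section{Introduction}

This article concerns the passage from a microscopic to a quasineutral description of the ions in a plasma. On the time scale of the ions, the much lighter electrons may be taken to be in thermal equilibrium, with density $e^U$, where $U$ is the electrostatic potential. The ion distribution then solves the \textit{Vlasov--Poisson system with massless electrons} (VPME)
\be\label{vpme}
\pt_t f+v\cdot\nabla_x f-\nabla U\cdot\nabla_v f=0,\qquad \e^2\Delta U=e^U-\rho_f,\qquad \rho_f=\int_{\br^d}f\di v .
\ee
Here $(x,v)\in\bt^d\times\br^d$, $d=2,3$, and $\e>0$ is the scaled Debye length. Setting $\e=0$ gives the \textit{kinetic isothermal Euler} system (KIE)
\be\label{kie}
\pt_t g+v\cdot\nabla_x g-\nabla U\cdot\nabla_v g=0,\qquad U=\log\rho_g .
\ee

At the microscopic level we use the extended charges of \cite{Laz,GPI20}. Fix a smooth radial function $\chi\geq0$ of unit mass, supported in the unit ball, and let $\chi_r=r^{-d}\chi(\cdot/r)$. The centres $Z_i=(X_i,V_i)$ of $N$ ions of radius $r$ obey
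\be\label{ode}
\dot X_i=V_i,\qquad \dot V_i=-\nabla\chi_r*U(X_i),\qquad \e^2\Delta U=e^U-\frac1N\sum_{j=1}^N\chi_r(\cdot-X_j).
\ee
We draw the $Z_i(0)$ independently, and ask for which sequences $\e(N),r(N)\to0$ the empirical measure $\mu^N=\frac1N\sum_i\delta_{Z_i}$ converges to a solution of \eqref{kie}. This question joins two singular limits.

\paragraph{The quasineutral limit.}
The passage from \eqref{vpme} to \eqref{kie} is valid for analytic data, by the method of Grenier \cite{Gre}; see \cite{HKI17}. In Sobolev regularity it can fail because of two-stream instabilities \cite{HKH}. Han-Kwan and Rousset \cite{HKR} showed, for the linearised coupling, that a stability condition of Penrose type \cite{Pen} restores it. Griffin-Pickering and Iacobelli proved that the analytic theory tolerates rough perturbations of quadruply exponentially small size \cite{GPI20}, and later of size $\exp(-C\e^{-\zeta})$ \cite{GPI23}.

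\paragraph{The mean field limit.}
For fixed $\e$, the system \eqref{vpme} was derived from \eqref{ode} in \cite{GPI20} for $r=N^{-\gamma}$ with $\gamma<\frac1{d(d+2)}$. Griffin-Pickering \cite{GP} reached $\gamma<\frac1d$ for a closely related regularisation, by extending the probabilistic method of \cite{BP,LP}. For electrons, the cut-off has recently been removed by Duerinckx and Jabin \cite{DJ} when $d=2$, and by He and Lin \cite{HL} for short times when $d=3$. In all these works the Debye length is fixed.

\paragraph{The combined limit.}
The derivation of \eqref{kie} from \eqref{ode} is due to Griffin-Pickering and Iacobelli \cite[Theorems 2.10 and 2.13]{GPI20}, following their work \cite{GPI18} on electrons. For independent samples of nearly analytic data it requires
\be\label{old}
r=N^{-\gamma},\quad \gamma<\frac1{d(d+2)},\qquad\quad \e\geq\frac{C}{\sqrt{\log\log\log N}} .
\ee
We know of no later improvement of \eqref{old}. Power law scalings are known in related problems for monokinetic data \cite{Oel,HKI21,Ros}, but they rest on a modulated energy, which is not available for general velocity distributions.

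We show that the admissible range of $\e$ depends on the stability of the limit. For Penrose stable solutions, the condition on $\e$ in \eqref{old} can be dropped altogether. For general analytic data it can be replaced by $\e\geq C/\log N$. In both cases the range of radii is also enlarged. Below the scale $1/\log N$, the sampling noise alone can destroy the limit.

When $\e=r$, a change of scale turns \eqref{ode} into a mean field system in a box of side $1/\e$, observed for a time of order $1/\e$. Our results are therefore related to the long time mean field limit near homogeneous equilibria in a fixed box. For this see Caglioti and Rousset \cite{CR} and Duerinckx and Saint-Raymond \cite{DSR} in the stable case, and Han-Kwan and Nguyen \cite{HKN} for instability after a time of order $\log N$.

\section{Structure of the paper and main results}

Section~\ref{sec:prelim} collects definitions and three concentration inequalities. The main theorems are stated in Sections~\ref{sec:st-stable}--\ref{sec:st-unstable}. In Section~\ref{sec:linear} we invert the linearised system, uniformly in $\e$ and $r$. In Section~\ref{sec:QN} we prove the quasineutral limit for the kinetic equation associated with \eqref{ode}. Sections~\ref{sec:stable}, \ref{sec:analytic} and \ref{sec:unstable} contain the proofs of Theorems~\ref{thm:stable}, \ref{thm:analytic} and \ref{thm:unstable}, respectively.

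\subsection{Preliminary definitions}\label{sec:prelim}

\paragraph{Notation:}
We write $z=(x,v)$, $\langle y\rangle=(1+|y|^2)^{1/2}$, $\hat h(k)=\int he^{-ik\cdot y}\di y$, and
\[
\ell:=\max\{\e,r\},\qquad Q(u):=e^u-1-u .
\]
The letter $\chi_r$ also denotes convolution with $\chi_r$. We write $W_p$ for the Wasserstein distances, and $\mc S$ for the smooth functions on $\bt^d\times\br^d$ that decay rapidly in $v$ with all derivatives. Analyticity is measured by $\|h\|_{B_\varrho}=\sum_{k\in2\pi\mathbb Z^d}e^{\varrho|k|}|\hat h(k)|$. Constants $c,C$ do not depend on $N,\e,r$, and $N$ is always taken large.

\paragraph{Existence of solutions and energy:}
The empirical measure solves the regularised system
\be\label{reg}
\pt_t\bar g+v\cdot\nabla_x\bar g-\nabla\chi_r*\bar U\cdot\nabla_v\bar g=0,\qquad \e^2\Delta\bar U=e^{\bar U}-\chi_r*\rho_{\bar g} .
\ee
For every initial probability measure, \eqref{reg} has a unique global solution, which is transported by its characteristic flow \cite[Lemma 7.4]{GPI20}. Its potential is continuous in time with values in $C^\infty(\bt^d)$. Direct differentiation shows that \eqref{ode} conserves
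\be\label{energy}
\mc E=\frac1{2N}\sum_i|V_i|^2+\frac{\e^2}2\int|\nabla U|^2\di x+\int Ue^U\di x .
\ee

\paragraph{Penrose stability:}
We use the condition of \cite{HKR}, adapted to the coupling $e^U$.

\begin{defi}
A function $g\in C([0,T];\mc S)$ is \emph{Penrose stable} if there is $c_0>0$ such that
\be\label{penrose}
\Big|\rho_g(t,x)+a\int_{\br^d}\frac{|k|^2\,g(t,x,v)}{(\lambda+ik\cdot v)^2}\di v\Big|\geq c_0
\ee
for all $(t,x)$, $a\in[0,1]$, $k\in\br^d$ and $\re\lambda>0$.
\end{defi}

The case $a=0$ excludes vacuum. The condition holds for local Maxwellians and is open in $\mc S$. It therefore holds for a short time along any solution in $C([0,T];\mc S)$ that starts from a local Maxwellian.

\paragraph{Concentration:}
An event has \textit{overwhelming probability} if its complement has probability $O(N^{-K})$ for every $K$. We write $A\prec B$ if, for every $\eta>0$, we have $A\leq N^\eta B$ with overwhelming probability. Let $z_1,\dots,z_N$ be independent with law $g_0$, and let $\nu=\frac1N\sum_i\delta_{z_i}-g_0$.

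\begin{lem}\label{lem:conc}
\begin{enumerate}
\item[(i)] If $|h|\leq L$ and $\int h^2g_0\leq\mathsf v$, then for $y\geq1$ we have $|\int h\di\nu|\leq C(\sqrt{\mathsf vy/N}+Ly/N)$ with probability at least $1-2e^{-y}$.
\item[(ii)] Let $A_z$ be operators on a separable Hilbert space, of Hilbert--Schmidt norm at most $L$, such that $\int A_z^*A_z\,g_0$ and $\int A_zA_z^*\,g_0$ have operator norm at most $\mathsf v$. Then the operator norm of $\int A_z\di\nu$ obeys the bound in (i) with probability at least $1-C(1+L^2/\mathsf v)e^{-y}$.
\item[(iii)] If $g_0$ has a moment of order $q>q'>2$, then for $0<y\leq1$
\[
\PP\Big(W_1\Big(\frac1N\sum_i\delta_{z_i},g_0\Big)\geq y\Big)\leq Ce^{-cNy^{2d}}+CN(Ny)^{-q'},
\]
where the constants depend on $g_0$ only through a bound on this moment.
\end{enumerate}
\end{lem}

Part (i) is Bernstein's inequality. Part (ii) is its matrix version with intrinsic dimension \cite{Min}, \cite[Theorem 7.3.1]{Tro}, which passes to Hilbert spaces by finite rank approximation. Part (iii) is \cite[Theorem 2]{FG}.

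We will apply (i) to quantities depending on parameters such as $(t,x)$. These range over finite dimensional sets of diameter at most $N^C$, and the dependence is H\"older continuous with constant at most $N^C$. A union bound over a grid then makes the estimate uniform in the parameters. We use this without further comment.

\subsection{Combined limit for stable data}\label{sec:st-stable}

Our first result imposes no relation between the Debye length and the other parameters.

\begin{thm}[From particles to KIE, for every Debye length]\label{thm:stable}
Let $d=2,3$ and $T>0$. Let $g\in C([0,T];\mc S)$ be a Penrose stable solution of \eqref{kie}, with $g(0)$ a probability density. Let $\e(N)>0$ and $r(N)$ be any sequences tending to zero such that
\[
r\geq N^{-\gamma}\qquad\text{for some }\gamma<\frac{2}{3d+7}.
\]
Start \eqref{ode} from $N$ independent samples of $g(0)$. Then, with overwhelming probability,
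\[
\sup_{t\in[0,T]}W_1(\mu^N(t),g(t))\leq C(r+\e^2).
\]
In particular, the left hand side tends to zero almost surely.
\end{thm}

\begin{remark}
The bound on $\gamma$ is $2/13$ for $d=2$ and $1/8$ for $d=3$, against $1/8$ and $1/15$ in \eqref{old}. We do not expect it to be optimal. When $\e\leq r$, the formal collision frequency is $(Nr^{d+1})^{-1}$, which suggests the range $\gamma<1/(d+1)$. We do not reach that range.
\end{remark}

\subsection{Combined limit for analytic data}\label{sec:st-analytic}

We next return to the setting of \cite{GPI20}, in which no stability is assumed.

\begin{thm}[From particles to KIE, for analytic data]\label{thm:analytic}
Let $d=2,3$. There is $\eta_0>0$ such that the following holds. Let $g_\e(0)$ be probability densities converging to $g(0)$ in the sense of distributions and satisfying, for some $\varrho>0$ and $k_0>d+2$,
\be\label{analytic}
\sup_{\e,v}\,\langle v\rangle^{k_0}\|g_\e(0,\cdot,v)\|_{B_\varrho}<\infty,\qquad \sup_\e\|\rho_{g_\e(0)}-1\|_{B_\varrho}\leq\eta_0 .
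\ee
Then there are $T_*>0$ and a solution $g$ of \eqref{kie} on $[0,T_*]$ with datum $g(0)$ with the following property. For each $\gamma<1/d$ there is $C_*$ such that, if $\e(N),r(N)\to0$ and
\[
r\geq N^{-\gamma},\qquad \max\{\e,r\}\geq\frac{C_*}{\log N},
\]
and if \eqref{ode} starts from $N$ independent samples of a law $f_N$ with $W_1(f_N,g_\e(0))\leq N^{-5}$, then almost surely
\[
\lim_{N\to\infty}\sup_{t\in[0,T_*]}W_1(\mu^N(t),g(t))=0 .
\]
\end{thm}

\begin{remark}
The velocity weight in \eqref{analytic} is stronger than the one in \cite{GPI20}, and takes the place of the assumptions made there on the energy and the support. The quadruply exponentially small perturbations of \cite{GPI20} are smaller than $N^{-5}$ whenever the condition on $\e$ in \eqref{old} fails. They are therefore allowed throughout the new range of Debye lengths.
\end{remark}

\subsection{Breakdown for unstable data}\label{sec:st-unstable}

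A probability density $g_*\in C_c^\infty(\br^d)$, viewed as a function of $v$, is a stationary solution of \eqref{kie} and satisfies \eqref{analytic}. For $\e=r$, its dispersion function is
\be\label{disp}
D(\lambda,k)=1+q(k)\int_{\br^d}\frac{g_*(v)}{(\lambda+ik\cdot v)^2}\di v,\qquad q(k)=\frac{|k|^2\hat\chi(k)^2}{1+|k|^2}.
\ee
We call $g_*$ \textit{unstable} if $D$ has a zero with $\re\lambda>0$ and $k\in\br^d$. Its growth rate $\omega$ is the largest value of $\re\lambda$ at such a zero. The maximum is attained, since $D\to1$ as $|\lambda|+|k|\to\infty$ with $\re\lambda\geq c>0$.

For example, for the measure $\frac12(\delta_{e_1}+\delta_{-e_1})$ and $0<k_1^2<q(k)$, the function $D$ is negative at small real $\lambda>0$. Hence all close even approximations of this measure are unstable.

\begin{thm}[Breakdown time]\label{thm:unstable}
Let $d=2,3$ and let $g_*$ be unstable, with growth rate $\omega$. Let $\e=r\to0$, with $r\geq N^{-\gamma}$ for some $\gamma<1/d$. Start \eqref{ode} from $N$ independent samples of $g_*(v)\di x\di v$, and set
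\[
T_N=\frac{\e\log(N\e^d)}{2\omega}.
\]
\begin{enumerate}
\item[(i)] For each $\alpha\in(0,1)$, $\ \sup_{t\leq(1-\alpha)T_N}W_1(\mu^N(t),g_*)\to0$ in probability.
\item[(ii)] There are $c>0$ and times $t_N=(1+o(1))T_N$ such that $\PP\big(W_1(\mu^N(t_N),g_*)\geq c\big)\geq c$ for all large $N$.
\end{enumerate}
\end{thm}

\begin{remark}
If $\e\log N\to0$ then $T_N\to0$, and the limit fails on every time interval. Thus the scale $1/\log N$ in Theorem~\ref{thm:analytic} cannot be lowered, and the stability assumption in Theorem~\ref{thm:stable} cannot be removed. We prove breakdown only for $\e=r$. We expect it also for $r\ll\e$, but our argument does not cover that case.
\end{remark}

\section{Estimates on the linearised system}\label{sec:linear}

Let $g$ be as in Theorem~\ref{thm:stable}, $g_0=g(0)$, and $\|U\|_m=\sup_t\|U(t)\|_{H^m}$. We call a family of potentials $\bar U=\bar U_{\e,r}$ \textit{admissible} if, for every $m$,
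\[
\|\bar U-\log\rho_g\|_m=O(\ell^2)\qquad\text{as }\ell\to0 .
\]
Fix such a family. Let $\bar Z_{t,s}=(\bar X_{t,s},\bar V_{t,s})$ be the flow from time $s$ to time $t$ of the potential $\bar\phi=\chi_r*\bar U$, and set $\bar Z_t=\bar Z_{t,0}$ and $\bar g(t)=g_0\circ\bar Z_{0,t}$. All $z$-derivatives of the flow of positive order are bounded and Lipschitz in time, uniformly for small $\ell$. Moreover $\bar g\to g$ in $C([0,T];\mc S)$.

Let $\mc R[\phi]$ be the spatial density of $g_0$ transported by a potential $\phi$. The derivative of $\mc R$ at $\bar\phi$ is
\be\label{L}
\mc L\varphi(t,x)=\int_0^t\!\int_{\br^d}(\nabla\varphi\cdot\nabla_v\bar g)(s,\bar Z_{s,t}(x,v))\di v\di s .
\ee
We also need a Lagrangian form. Let $X_t$ be the position along the flow of any smooth potential. Write $\Psi_t=\psi(t,X_t)$ and $\Phi_s=\varphi(s,X_s)$, and let $\{A,B\}=\nabla_xA\cdot\nabla_vB-\nabla_vA\cdot\nabla_xB$. Since the flow is symplectic, Duhamel's formula shows that the variation of $\Psi_t$, when the potential is varied in the direction $\varphi$, is
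\be\label{variation}
\int_0^t\{\Psi_t,\Phi_s\}\di s .
\ee
Taking $X_t=\bar X_t$ and integrating by parts in $z$, we obtain
\be\label{Ldual}
\langle\psi,\mc L\varphi\rangle=\int\!\!\iint_{s<t}\{\Psi_t,\Phi_s\}\,g_0\di s\di t\di z=\int\!\!\iint_{s<t}\Psi_t\,\{\Phi_s,g_0\}\di s\di t\di z .
\ee

The operator to be inverted, and the space in which we work, are
\[
\mc P=1-\mc B\chi_r\mc L\chi_r,\quad\text{where}\quad\mc B=(e^{\bar U}-\e^2\Delta)^{-1},\qquad\quad \mc H=L^2(0,T;H^{1/2}(\bt^d)).
\]
The operator $\mc B$ is uniformly bounded on $L^2$ and, by the maximum principle, on $L^\infty$. Since $[\pt,\mc B]=-\mc B(\pt e^{\bar U})\mc B$, it is also uniformly bounded on every $H^m$ and on $W^{1,\infty}$.

\subsection{Averaging along characteristics}

Let $\varpi(v)=\langle v\rangle^{-d-1}$. For $|t-s|\leq\tau$, write $\bar X_{s,t}(x,v)=x-(t-s)w$. Then $w-v$ and all its derivatives in $(x,v)$ are $O(\tau)$. For small $\tau$, the map $v\mapsto w$ is therefore a diffeomorphism of $\br^d$, and
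\be\label{short}
\int F(\bar X_{s,t}(x,v))\,h(x,v)\di v=\sum_ke^{ik\cdot x}\,\hat G(x,(t-s)k)\,\hat F(k),\qquad G(x,w)=h(x,v)\,|\det\pt_wv| .
\ee
Here $G$ is Fourier transformed in $w$. If $h$ and its derivatives are $O(\varpi)$, then $\hat G$ and its $x$-derivatives decay rapidly in the second variable.

We extend functions of $t\in[0,T]$ by zero, and write $|a|_-$ for the norm of $a$ in $H^{-1/2}(\br)$. We use two elementary facts:
\be\label{time}
|ca|_-\leq C\|c\|_{W^{1,\infty}(0,T)}|a|_-,\qquad\Big|\iint_{s<t}a(t)b(s)\di s\di t\Big|\leq C|a|_-|b|_- .
\ee
The second holds because the Fourier transform of $\mathbf 1_{[0,T]}$ decays like the inverse of the frequency. The next lemma is a dual form of velocity averaging \cite{GLPS}.

\begin{lem}\label{lem:avg}
For $F\in\mc H^*=L^2(0,T;H^{-1/2})$, $j\geq0$ and $\eta>0$,
\[
\int\big|r^j\nabla^j\chi_r*F(\cdot,\bar X_\cdot(z))\big|_-^2\,\varpi\di z\leq C_{j,\eta}\,r^{-\eta}\|F\|_{\mc H^*}^2 .
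\]
\end{lem}

\begin{proof}
Let $0<\alpha<1/2$. The operator $r^j\nabla^j\chi_r$ maps $H^{-1/2}$ to $H^{-\alpha}$ with norm $O(r^{\alpha-1/2})$. It thus suffices to bound $\int|F(\cdot,\bar X_\cdot)|_-^2\varpi\di z$ by $C_\alpha\|F\|^2_{L^2H^{-\alpha}}$. We may assume that $F$ is real and supported in a time interval of length $\tau$.

We have $|a|_-^2\leq C\|a\|^2_{\dot H^{-\alpha}}=C'\iint|t-s|^{2\alpha-1}a(t)a(s)\di s\di t$. Integrate this in $z$, change variables to $(x,v)=\bar Z_t(z)$, and apply \eqref{short} with $h=\varpi(\bar V_{0,t})$. The result is at most
\[
C\sum_{k,k'}\langle k'\rangle^{-d-2}\iint\frac{|t-s|^{2\alpha-1}}{\langle(t-s)k\rangle^2}\,|\hat F(t,k+k')|\,|\hat F(s,k)|\di s\di t .
\]
The kernel in $t-s$ has $L^1$ norm at most $C\langle k\rangle^{-2\alpha}\leq C\langle k'\rangle\langle k\rangle^{-\alpha}\langle k+k'\rangle^{-\alpha}$. We conclude by the Young and Cauchy--Schwarz inequalities.
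\end{proof}

\subsection{Inversion}

On short time intervals we invert $\mc P$ by a symbolic calculus, following the idea of \cite{HKR}.

\begin{prop}\label{prop:inv}
There is an integer $q_0$ such that, for each $m$, each $\eta>0$ and $\ell$ small enough,
\[
\|\mc P^{-1}F\|_m\leq C_m\|F\|_{m+q_0},\qquad\|\mc P^{-1}F\|_{\mc H}\leq C_\eta r^{-\eta}\|F\|_{\mc H}.
\]
Moreover $\mc P^{-1}$ is causal: its values on $[0,t]$ depend only on the values of $F$ on $[0,t]$.
\end{prop}

\begin{proof}
For fixed $r$, $1-\mc P$ is a Volterra operator whose kernel is bounded on every $H^m$. Hence $\mc P$ has a causal inverse, and only the bounds need proof. Let $I=[t_0,t_0+\tau]$, and let $\mc P_I$ and $\mc L_I$ be the compressions of $\mc P$ and $\mc L$ to $I$.

\textit{Symbols.} For a symbol $P(x,k)$ with values in the operators on $L^2(I)$, let $\Op(P)u=\sum_ke^{ik\cdot x}P(x,k)\hat u(k)$. Expanding $P$ in a Fourier series in $x$ shows that the norm of $\Op(P)$ on $L^2(I;H^m)$ is controlled by finitely many of the quantities $\sup\|\pt_x^\beta P\|$. Call $P$ \textit{slow} if
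\[
\|\pt_x^\beta P\|\leq C_\beta,\qquad\|\pt_x^\beta\nabla_kP\|\leq C_\beta(\tau+\ell).
\]
For slow $P,P'$, the same expansion and the mean value theorem in $k$ give $\Op(P)\Op(P')=\Op(PP')+O(\tau+\ell)$ on $L^2(I\times\bt^d)$.

\textit{Freezing time.} By \eqref{L} and \eqref{short}, $\mc L_I=\Op(L')$, where $L'(x,k)$ has the kernel $\mathbf 1_{s<t}\,ik\cdot\hat G(x,(t-s)k)$ and $G=\nabla_vg(t_0,x,w)+O(\tau)+o(1)$ in $\mc S$. Since $\int|k|\langle tk\rangle^{-2}\di t\leq C$, Schur's test bounds $\pt_x^\beta L'$ by a seminorm of $G$. Thus $\mc L_I$ is bounded on each $L^2(I;H^m)$, and
\[
\mc L_I=\Op(L)+O(\tau)+o(1).
\]
Here $L(x,k)$ is convolution in time with $-\mathbf 1_{t>0}\,t|k|^2\hat g(t_0,x,tk)$, the Fourier transform being taken in $v$. The $k$-gradient of this kernel is bounded, so $L$ is slow.

Let $\rho=\rho_g(t_0,x)$. The symbols $\hat\chi(rk)$ and $B=(\rho+\e^2|k|^2)^{-1}$ are slow, and direct differentiation gives $(\rho-\e^2\Delta)\Op(B)=1+O(\e)$. Therefore
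\[
\mc P_I=\Op(P)+O(\tau)+o(1),\qquad P=1-\frac a\rho L,\qquad a=\frac{\rho\,\hat\chi(rk)^2}{\rho+\e^2|k|^2}\in[0,1].
\]
The Laplace symbol of $\rho P$ is the expression in \eqref{penrose}. By the Paley--Wiener theorem, $\|P^{-1}\|\leq C$, and so $P^{-1}$ is slow. Hence $\Op(P^{-1})\mc P_I=1+O(\tau)+o(1)$.

We now fix $\tau=T/q_0$ small, so that $\mc P_I^{-1}$ is uniformly bounded on $L^2(I\times\bt^d)$. The commutator $[\pt_x,\mc P_I]$ is bounded on each $L^2(I;H^m)$. By induction on $m$, $\mc P_I^{-1}$ is bounded on each of these spaces, with the same $\tau$. By interpolation, it is bounded on $L^2(I;H^{1/2})$.

\textit{The whole interval.} The operator $\mc P$ is block triangular, with $q_0$ diagonal blocks $\mc P_I$. By \eqref{L}, $\|\mc L\varphi\|_m\leq C\|\varphi\|_{L^2H^{m+1}}$. Solving $\mc Pu=F$ block by block, and then using $u=F+\mc B\chi_r\mc L\chi_ru$, gives the first estimate.

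For the second, note that $\nabla_z\Phi_s=(\nabla_z\bar X_s)^{\mathsf T}\nabla\varphi(s,\bar X_s)$. The last expression in \eqref{Ldual}, together with \eqref{time} and Lemma~\ref{lem:avg}, shows that $\chi_r\mc L\chi_r$ has norm $O(r^{-\eta})$ on $\mc H$ for every $\eta>0$. We again solve block by block.
\end{proof}

\section{Quasineutral limit for the regularised system}\label{sec:QN}

The particles will be compared with a solution of \eqref{reg}. In this section we show that this solution is uniformly smooth and converges to $g$.

\subsection{Stable data}

\begin{prop}\label{prop:QN}
Let $g$ be as in Theorem~\ref{thm:stable}, and let $(\bar g,\bar U)$ solve \eqref{reg} with datum $g_0$. Then $\bar U$ is admissible. In particular $\sup_tW_1(\bar g(t),g(t))\leq C\ell^2$.
\end{prop}

\begin{proof}
We have $\mc F(\bar U)=0$, where $\mc F(U)=e^U-\e^2\Delta U-\chi_r*\mc R[\chi_r*U]$. At an admissible potential, the derivative of $\mc F$ is the corresponding operator $\mc B^{-1}\mc P$.

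If $m$ is large, $\phi$ is uniformly smooth and $\|\varphi\|_m\leq1$, then
\be\label{transport}
\begin{gathered}
\|\mc R[\phi+\varphi]-\mc R[\phi]\|_{m-1}\leq C\|\varphi\|_m,\\
\|\mc R[\phi+\varphi]-\mc R[\phi]-\mc R'[\phi]\varphi\|_{m-2}\leq C\|\varphi\|_m^2 .
\end{gathered}
\ee
Indeed, let $g^\phi$ be $g_0$ transported by $\phi$. The difference $h=g^{\phi+\varphi}-g^\phi$ solves the transport equation of $\phi+\varphi$ with source $\nabla\varphi\cdot\nabla_vg^\phi$. The second order remainder solves that of $\phi$ with source $\nabla\varphi\cdot\nabla_vh$. So \eqref{transport} is the usual energy estimate in Sobolev spaces with weight $\langle v\rangle^d$.

Let $U_0=\log\rho_g$, so that $\mc F(U_0)=O(\ell^2)$ in every norm $\|\cdot\|_m$. By Proposition~\ref{prop:inv} and \eqref{transport}, each Newton step $U_{j+1}=U_j-\mc F'(U_j)^{-1}\mc F(U_j)$ preserves admissibility and doubles the order of the error. Let $q=q_0+2$ and $K=4q+2$. After finitely many steps we obtain an admissible $U_*$ with $\mc F(U_*)=O(\ell^K)$ in every norm.

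Set $W=\bar U-U_*$. With $\mc B$ taken at $U_*$,
\[
W=\mc B\Big[\chi_r*\big(\mc R[\chi_r*\bar U]-\mc R[\chi_r*U_*]\big)-\mc F(U_*)-e^{U_*}Q(W)\Big].
\]
The operator $\mc B\chi_r$ maps $H^{m-1}$ to $H^{m+1}$ with norm $O(\ell^{-2})$. Also $\|Q(W)\|_{m+1}\leq C\|W\|_{L^\infty}\|W\|_{m+1}$ if $|W|\leq1$. Hence, on any interval $[0,t]$ on which $\|W\|_m$ is small,
\be\label{regain}
\|W\|_{m+1}\leq C\ell^{-2}\|W\|_m+C\ell^K .
\ee
At time zero the two densities coincide. The maximum principle gives $W(0)=O(\ell^K)$ in $L^\infty$, and the identity for $W$ then gives the same bound in $H^m$.

Suppose that $\|W\|_m\leq\ell^{K-1}$ on $[0,t]$. Iterating \eqref{regain} gives $\|W\|_{m+q}\leq C\ell^{K-1-2q}$. Applying Proposition~\ref{prop:inv} and \eqref{transport} to the equation $\mc F(U_*+W)=0$, we find
\[
\|W\|_m\leq C\ell^K+C\|W\|_{m+q}^2\leq C\ell^K
\]
on $[0,t]$. By continuity, this holds on $[0,T]$ for small $\ell$. The bound on $W_1$ follows by comparing the flows.
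\end{proof}

\subsection{Analytic data}

Here we use the multi-fluid representation of Grenier \cite{Gre}.

\begin{prop}\label{prop:CK}
Let $g_\e(0)$ be as in Theorem~\ref{thm:analytic}, and let $(\bar g,\bar U)$ solve \eqref{reg} with datum $g_\e(0)$. There is $T_*>0$ such that $\rho_{\bar g}$ and $\bar U$ are bounded in $C([0,T_*];B_{\varrho/2})$, uniformly in $\e,r$. As $\ell\to0$, $\bar g$ converges in $W_1$, uniformly on $[0,T_*]$, to a solution $g$ of \eqref{kie} with datum $g(0)$.
\end{prop}

\begin{proof}
We seek $\bar g=\int n_v(t,x)\,\delta_{v+w_v(t,x)}\di v$, where $n_v(0)=g_\e(0,\cdot,v)$, $w_v(0)=0$ and
\be\label{fluids}
\begin{gathered}
(\pt_t+v\cdot\nabla)n_v=-\dv(n_vw_v),\qquad(\pt_t+v\cdot\nabla)w_v=-w_v\cdot\nabla w_v-\nabla\chi_r*\bar U,\\
\bar U=(1-\e^2\Delta)^{-1}\big(\chi_r*\rho-1-Q(\bar U)\big),\qquad\rho=\textstyle\int n_v\di v .
\end{gathered}
\ee
We allow $\e=r=0$. For large $K$, let $T_*=\varrho/(2K)$ and
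\[
[h]=\sup_{t\leq T_*}\|h\|_{B_{\varrho-Kt}}+K\int_0^{T_*}\|\nabla h\|_{B_{\varrho-Kt}}\di t .
\]
This is an algebra norm. If $(\pt_t+v\cdot\nabla)h=F$, then estimating each Fourier mode gives
\[
[h]\leq2\|h(0)\|_{B_\varrho}+2\int_0^{T_*}\|F\|_{B_{\varrho-Kt}}\di t .
\]

Let $n_v^0=g_\e(0,x-tv,v)$, and consider the ball $\int[n_v-n_v^0]\di v+\sup_v[w_v]\leq\eta_0/2$. Since $e^{-Kt|k|}|e^{-itk\cdot v}-1|\leq|v|/K$, on this ball $\|\rho-1\|_{B_{\varrho-Kt}}\leq2\eta_0$ for large $K$. If $\eta_0$ is small, the equation for $\bar U$ then has a unique small solution. This solution satisfies $[\bar U]\leq C$ and is a Lipschitz function of $\rho$ for the norm $[\cdot]$, uniformly in $K,\e,r$.

Each term on the right in the first line of \eqref{fluids} contains exactly one derivative. The Picard map therefore has size and Lipschitz constant $O(1/K)$ on the ball, and it has a unique fixed point there for large $K$. This proves the bounds.

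The first moment of $\bar g$ is bounded, so $\bar g$ is uniformly Lipschitz in time for $W_1$. By Ascoli's theorem, along a subsequence, $\bar U\to U$ in $C([0,T_*];C^2)$, with $[U]\leq C$. Since $g_\e(0)\to g(0)$ in $W_1$, $\bar g$ converges to $g(0)$ transported by $U$, and this limit $g$ solves \eqref{kie}. Solving the first line of \eqref{fluids} with the given potential $U$ represents $g$ by a point of the ball. That point is the fixed point for $\e=r=0$. Hence $g$ does not depend on the subsequence.
\end{proof}

\section{Combined limit for stable data: proof of Theorem~\ref{thm:stable}}\label{sec:stable}

Let $(\bar g,\bar U)$ be the solution in Proposition~\ref{prop:QN}, with the notation of Section~\ref{sec:linear}. Let $z_i=Z_i(0)$ and $\nu=\mu^N(0)-g_0$. Set
\[
\sigma=(Nr^{d+1})^{-1/2},\qquad\theta=\sigma/r,\qquad4\delta=1-\tfrac12(3d+7)\gamma>0 .
\]
Since $d\leq3$, the assumption on $r$ gives
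\be\label{params}
r^{-(d+3)/2}\theta\sigma\leq N^{-4\delta},\qquad\theta\leq N^{-2\delta},\qquad Nr^{2d+2}\geq1 .
\ee
As $g_0\in\mc S$, we can choose $1\leq R=N^{o(1)}$ such that $\int_{|v|>R}g_0=O(N^{-K})$ for every $K$. With overwhelming probability, all the initial speeds are at most $R$. Let $\Omega=\bt^d\times\{|v|\leq R+2\}$.

We will show that no particle is displaced by as much as its radius. We split $U-\bar U$ into the linear response $u_1$ to the sampling noise and a remainder, in the spirit of \cite{DD}. The displacement due to $u_1$ is estimated using independence. The remainder is smaller in $\mc H$ by a factor $\theta$, which pays for a Sobolev embedding.

\subsection{Perturbed characteristics}

For $u\in\mc H$, let $Z^u_t=(X^u_t,V^u_t)$ be the flow of the potential $\bar\phi+\chi_r*u$. Fix an integer $K\geq10/\delta$, and define the seminorm
\[
\Lambda(u)=\max_{1\leq j\leq K+2d+3}\ \sup_{z\in\Omega,\,t\leq T}\ r^{j-2}\Big|\int_0^t\nabla^j\chi_r*u(s,\bar X_s(z))\di s\Big| .
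\]
Since $\|\nabla^j\chi_r\|_{H^{-1/2}}\leq Cr^{-j-(d-1)/2}$ for $j\geq1$, we have
\be\label{embed}
\Lambda(u)\leq Cr^{-(d+3)/2}\|u\|_{\mc H}.
\ee
For $N^{-1}\leq\kappa\leq N^{-\delta}$, let $\mc K_\kappa$ be the convex set $\{\|u\|_{\mc H}\leq1,\ \Lambda(u)\leq\kappa\}$. For a function $H(t,z)$, let
\[
\tn{H}^2=\sum_{|\beta|\leq2d+2}\int_\Omega|(r\pt_z)^\beta H(\cdot,z)|_-^2\di z .
\]

\begin{lem}\label{lem:flow}
Let $u\in\mc K_\kappa$. Then
\be\label{flow}
|(r\pt_z)^\beta(Z_t^u-\bar Z_t)|\leq C\kappa r\qquad\text{on }[0,T]\times\Omega,\quad|\beta|\leq2d+3 .
\ee
Moreover, let $\|\psi\|_{\mc H^*}\leq1$ and $\|\varphi\|_{\mc H}\leq1$, and set $\Psi^u_t=\chi_r*\psi(t,X^u_t)$ and $\Phi^u_t=\chi_r*\varphi(t,X_t^u)$. Then
\be\label{test}
\begin{aligned}
\tn{\Psi^0}+r\tn{\nabla_z\Psi^0}+\tn{\nabla_z\Phi^0}&\prec1,\\
\tn{\Psi^u-\Psi^0}+r\tn{\nabla_z(\Psi^u-\Psi^0)}+\tn{\nabla_z(\Phi^u-\Phi^0)}&\prec\kappa .
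\end{aligned}
\ee
These bounds are deterministic, and uniform in $\kappa,u,\psi,\varphi$.
\end{lem}

\begin{proof}
Let $\phi=\chi_r*u$, $\xi=X^u-\bar X$ and $|h|_*=\max_{|\beta|\leq2d+3}\sup_\Omega|(r\pt_z)^\beta h|$. We have
\[
\ddot\xi=-\big[\nabla\bar\phi(\bar X+\xi)-\nabla\bar\phi(\bar X)\big]-\nabla\phi(\bar X+\xi).
\]
Suppose that $|\xi|_*+|\dot\xi|_*\leq\kappa^{1/2}r$ up to some time. The bracket has norm at most $C|\xi|_*$. By Taylor's formula,
\[
\nabla\phi(\bar X+\xi)=\sum_{j<K}\frac1{j!}\,\dot\Theta_j\,\xi^{\otimes j}+O\big(\kappa^{K/2}r^{-1-d/2}\|u(t)\|_{L^2}\big),\qquad\Theta_j(t)=\int_0^t\nabla^{j+1}\phi(s,\bar X_s)\di s,
\]
in the norm $|\cdot|_*$. The time integral of the remainder is $O(\kappa r)$, by the choice of $K$.

We claim that $|\Theta_j|_*\leq C\kappa r^{1-j}$. Indeed, $z$-derivatives of $\Theta_j$ are integrals of higher derivatives of $\phi$, multiplied by derivatives of $\bar X_s$. These factors are Lipschitz in time, so an integration by parts reduces the claim to $\Lambda(u)\leq\kappa$. A second integration by parts gives $|\int_0^t\dot\Theta_j\xi^{\otimes j}|_*\leq C\kappa r$. Gr\"onwall's lemma yields $|\xi|_*+|\dot\xi|_*\leq C\kappa r$. This improves the assumed bound and proves \eqref{flow}.

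Now let $F$ be $\chi_r*\psi$ or $\chi_r*\nabla\varphi$; note that $\|\nabla\varphi\|_{\mc H^*}\leq1$. The function $(r\pt_z)^\beta[F(t,\bar X_t)]$ is a finite sum of terms $c(t,z)\,r^j\nabla^jF(t,\bar X_t)$, with $\|c(\cdot,z)\|_{W^{1,\infty}}\leq C$. By Taylor's formula and \eqref{flow}, $(r\pt_z)^\beta[F(t,X_t^u)-F(t,\bar X_t)]$ is a sum of the same form with $\|c(\cdot,z)\|_{W^{1,\infty}}\leq C\kappa$, plus a remainder of norm $O(\kappa^Kr^{-(d+1)/2})=O(\kappa)$ in $L^2(0,T)$.

On $\Omega$ we have $1\leq N^{o(1)}\varpi$. The bounds on $\Psi$ now follow from \eqref{time} and Lemma~\ref{lem:avg}. So do those on $\Phi$, once we write $\nabla_z\Phi^u=(\nabla_zX^u)^{\mathsf T}\chi_r*\nabla\varphi(t,X^u)$ and apply \eqref{flow} to the first factor.
\end{proof}

\subsection{The nonlinear term}

Define the sampling noise $S$ and the nonlinear term $\mc N$ by
\begin{align*}
S&=\frac1N\sum_i\chi_r(x-\bar X_t(z_i))-\chi_r*\rho_{\bar g},\\
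\mc N(u)&=\frac1N\sum_i\big[\chi_r(x-X^u_t(z_i))-\chi_r(x-\bar X_t(z_i))\big]-\chi_r\mc L\chi_ru .
\end{align*}
For $u=U-\bar U$ we have $Z_i(t)=Z_t^u(z_i)$. Subtracting the two Poisson equations gives
\be\label{main}
\mc Pu=\mc B\big[S+\mc N(u)-e^{\bar U}Q(u)\big].
\ee

\begin{lem}\label{lem:N}
We have $\|\mc N'(u)\|_{\mc H\to\mc H}\prec\theta+\kappa$, simultaneously for all $\kappa$ and all $u\in\mc K_\kappa$.
\end{lem}

\begin{proof}
Let $\psi,\varphi$ be as in Lemma~\ref{lem:flow}, and set $b^u(z)=\iint_{s<t}\{\Psi^u_t,\Phi_s^u\}\di s\di t$. Let $\zeta(v)$ be a smooth cut-off, equal to $1$ for $|v|\leq R$ and to $0$ for $|v|\geq R+1$. Let $\nu'=\mu^N(0)-\zeta g_0$. By \eqref{variation} and \eqref{Ldual},
\[
\langle\psi,\mc N'(u)\varphi\rangle=\int b^0\di\nu+\int(b^u-b^0)\,\zeta g_0\di z+\int(b^u-b^0)\di\nu'=:I_1+I_2+I_3 .
\]

\textit{Control of $I_1$.} Write $b^0(z)=\langle\psi,A_z\varphi\rangle$. For each $z$,
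\[
\|\nabla_z\Psi^0(z)\|_{L^2(0,T)}\leq Cr^{-(d+3)/2},\qquad\|\nabla_z\Phi^0(z)\|_{L^2(0,T)}\leq Cr^{-(d+1)/2}.
\]
Integration in time is a Hilbert--Schmidt operator on $L^2(0,T)$. Hence $A_z$ has Hilbert--Schmidt norm $O(r^{-d-2})$ on $\mc H$.

By \eqref{time}, $|b^0|\leq C|\nabla_z\Psi^0|_-|\nabla_z\Phi^0|_-$. We use the pointwise bound for one factor and Lemma~\ref{lem:avg} for the other:
\[
\int\|A_z\varphi\|^2g_0\di z\prec r^{-d-3},\qquad\int\|A_z^*\psi\|^2g_0\di z\prec r^{-d-1}r^{-2}.
\]
Lemma~\ref{lem:conc}(ii) gives $|I_1|\leq\|\int A_z\di\nu\|\prec\theta+N^{-1}r^{-d-2}\leq2\theta$.

\textit{Control of $I_2$.} As in \eqref{Ldual}, $\int b^u\zeta g_0=\int\!\iint_{s<t}\Psi_t^u\{\Phi_s^u,\zeta g_0\}$. No derivative falls on $\Psi^u$ here. Thus \eqref{time} and \eqref{test} give $|I_2|\prec\kappa$.

\textit{Control of $I_3$.} Let $G_r$ be the kernel of $(1-r^2\Delta_z)^{-d-1}$ on $\bt^d\times\br^d$. It is a Lipschitz probability density, bounded by $Cr^{-2d}$. By Lemma~\ref{lem:conc}(i) and the choice of $R$, we have $\sup_\Omega|G_r*\nu'|\prec(Nr^{2d})^{-1/2}$.

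The measure $\nu'$ is supported in $\{|v|\leq R+1\}$. Multiply $b^u-b^0$ by a smooth cut-off equal to $1$ there and supported in $\Omega$, and call the product $h$. Then $I_3=\int(G_r*\nu')\,(1-r^2\Delta_z)^{d+1}h\di z$. Hence, by \eqref{time}, \eqref{test} and \eqref{params},
\[
|I_3|\prec(Nr^{2d})^{-1/2}\sum_{|\beta|\leq2d+2}\|(r\pt_z)^\beta(b^u-b^0)\|_{L^1(\Omega)}\prec(Nr^{2d})^{-1/2}\,\frac\kappa r\leq\kappa .
\]
None of the events used above depends on $\kappa,u,\psi,\varphi$.
\end{proof}

\subsection{The linear response to the noise}

By Lemma~\ref{lem:conc}(i), uniformly in $(t,x)$,
\be\label{noise}
|S|+r|\nabla S|\prec(Nr^d)^{-1/2},\qquad\#\{i:|\bar X_t(z_i)-x|\leq2r\}\leq CNr^d,
\ee
the second bound holding with overwhelming probability. Let $u_1=\mc P^{-1}\mc BS$.

\begin{lem}\label{lem:u1}
We have $\|u_1\|_{\mc H}\prec\sigma$ and $\Lambda(u_1)+\|u_1\|_{L^\infty W^{1,\infty}}\prec\theta$.
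\end{lem}

\begin{proof}
Interpolation in \eqref{noise} gives $\|S\|_{\mc H}\prec\sigma$. The first bound then follows from Proposition~\ref{prop:inv}.

Let $\psi_0\in\mc H^*$ be deterministic and of norm one, and let $\psi=(\mc P^{-1}\mc B)^*\psi_0$. Then
\[
\langle\psi_0,u_1\rangle=\int h\di\nu,\qquad h(z)=\int_0^T\chi_r*\psi(t,\bar X_t(z))\di t .
\]
We have $\sup|h|\prec r^{-(d+1)/2}\leq N^{1/2}$. Since $|\int_0^Ta|\leq C|a|_-$, Lemma~\ref{lem:avg} gives $\int h^2g_0\prec1$. By Lemma~\ref{lem:conc}(i),
\be\label{iso}
|\langle\psi_0,u_1\rangle|\prec N^{-1/2}.
\ee

The linear functionals defining $\Lambda$ have norm $O(r^{-(d+3)/2})$, by \eqref{embed}. Hence $\Lambda(u_1)\prec\theta$. Next, $\|\mc L\varphi\|_{L^\infty}\leq C\|\nabla\varphi\|_{L^1L^\infty}$. So the values of $\chi_r\mc L\chi_ru$ and of its gradient at a point $(t,x)$ are also functionals of $u$ of norm $O(r^{-(d+3)/2})$. The last bound follows from \eqref{iso}, \eqref{noise} and $u_1=\mc B(S+\chi_r\mc L\chi_ru_1)$.
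\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $u=U-\bar U$, $w=u-u_1$ and $w_t=w\mathbf 1_{[0,t]}$. Suppose that, for some $t\leq T$,
\be\label{boot}
\|w_t\|_{\mc H}\leq N^\delta\theta\sigma .
\ee
By \eqref{params}, \eqref{embed} and Lemma~\ref{lem:u1}, both $u_1$ and $u_1+w_t$ lie in $\mc K_\kappa$ for $\kappa=N^{-\delta}$. We apply Lemma~\ref{lem:N} on the segment joining them. We also apply it on the segment from $0$ to $u_1$, with $\kappa=\theta+\Lambda(u_1)$. Since $\mc N(0)=0$, this gives
\[
\|\mc N(u_1+w_t)\|_{\mc H}\prec\theta\|u_1\|_{\mc H}+N^{-\delta}\|w_t\|_{\mc H}\prec\theta\sigma .
\]

By \eqref{flow}, for $s\leq t$,
\be\label{close}
\max_i|Z_i(s)-\bar Z_s(z_i)|\leq CN^{-\delta}r .
\ee
Together with \eqref{noise}, this gives $|\chi_r*(\rho_{\mu^N}-\rho_{\bar g})|\leq CN^{-\delta}$. By the maximum principle, $|u|\leq CN^{-\delta}$ on $[0,t]$, and hence also $|w|\leq CN^{-\delta}$ there. Insert the inequality $|Q(a)-Q(b)|\leq C(|a|+|b|)|a-b|$ into the Gagliardo form of the $H^{1/2}$ norm. We obtain
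\[
\|\mathbf 1_{[0,t]}Q(u)\|_{\mc H}\leq C\|u_1\|_{L^\infty W^{1,\infty}}\big(\|u_1\|_{\mc H}+\|w_t\|_{\mc H}\big)+C\|w_t\|_{L^\infty}\|w_t\|_{\mc H}\prec\theta\sigma .
\]

By \eqref{main}, causality and Proposition~\ref{prop:inv}, it follows that $\|w_t\|_{\mc H}\prec\theta\sigma$. Thus, on an event of overwhelming probability that does not depend on $t$, \eqref{boot} implies $\|w_t\|_{\mc H}\leq N^{\delta/2}\theta\sigma$. By continuity in $t$, \eqref{boot} and \eqref{close} hold up to time $T$.

Finally, $\bar Z_t$ is uniformly Lipschitz. By \eqref{close} and Proposition~\ref{prop:QN},
\[
W_1(\mu^N(t),g(t))\leq r+CW_1(\mu^N(0),g_0)+C\ell^2 .
\]
Since $\gamma<1/(2d)$, Lemma~\ref{lem:conc}(iii) gives $W_1(\mu^N(0),g_0)\leq r$ with overwhelming probability. The almost sure statement follows from the Borel--Cantelli lemma.
\end{proof}

\section{Combined limit for analytic data: proof of Theorem~\ref{thm:analytic}}\label{sec:analytic}

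As in \cite{BP,LP,GP}, we compare the particles with independent characteristics. Comparing them in the maximum norm costs a factor $|\log r|$ in the Lipschitz constant of the force. We avoid this loss by using the norm $|\xi|_p=(\frac1N\sum_i|\xi_i|^p)^{1/p}$, with $p$ large but finite, and a field estimate of the type of Loeper \cite{Loe}.

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
Let $(\bar g,\bar U)$ and $g$ be given by Proposition~\ref{prop:CK}, and let $\bar Z_t$ be the flow of $\bar g$. Set $\delta=1-d\gamma$ and $p=20/\delta$. Couple each $Z_i(0)$ optimally with a sample $z_i$ of $g_\e(0)$, independently for different $i$. Let $Y_i=\bar X_t(z_i)$ and $\xi_i=X_i-Y_i$.

Define $S$ as in Section~\ref{sec:stable}, and let $J_0=\nabla\Delta^{-1}S$. The kernel $\nabla\Delta^{-1}(\chi_r-1)$ is bounded by $C(r+|x|)^{1-d}$. By Markov's inequality and Lemma~\ref{lem:conc}(i), the following bounds hold for all $i,t,x$, outside an event of probability $O(N^{-2})$:
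\be\label{good}
\begin{gathered}
|Z_i(0)-z_i|\leq N^{-2},\qquad|z_i|\leq N^2,\\
|J_0|+r|S|\leq rN^{-\delta/3},\qquad\#\{j:|Y_j-x|\leq2r\}\leq CNr^d .
\end{gathered}
\ee

Suppose that $\max_i|\xi_i|\leq rN^{-\delta/6}$ up to some time. We have $\chi_r*(\rho_{\mu^N}-\rho_{\bar g})=\dv J$, where
\[
J=J_0-\frac1N\sum_i\xi_i\int_0^1\chi_r(x-Y_i-s\xi_i)\di s .
\]
By \eqref{good} and H\"older's inequality,
\[
\|J\|_{L^p}+r\|\dv J\|_{L^p}\leq C\big(rN^{-\delta/3}+|\xi|_p\big),\qquad\|\dv J\|_{L^\infty}\leq CN^{-\delta/6}.
\]
By the maximum principle, $u=U-\bar U$ is bounded by $1$. It therefore solves $(a-\e^2\Delta)u=\dv J$, with $c\leq a=e^{\bar U}(e^u-1)/u\leq C$. We claim that
\be\label{Lp}
\|u\|_{L^p}\leq C\|\dv J\|_{L^p},\qquad\|\nabla u\|_{L^p}\leq C_p\e^{-2}\|J\|_{L^p}.
\ee
The first bound follows by testing with $|u|^{p-2}u$. For the second, let $u_0=(1-\e^2\Delta)^{-1}\dv J$. Mikhlin's theorem gives $\e\|u_0\|_{L^p}+\e^2\|\nabla u_0\|_{L^p}\leq C_p\|J\|_{L^p}$. From $(a-\e^2\Delta)(u-u_0)=(1-a)u_0$ we get $\|u\|_{L^p}\leq C\|u_0\|_{L^p}$. From $(1-\e^2\Delta)(u-u_0)=(1-a)u$ we get $\e\|\nabla(u-u_0)\|_{L^p}\leq C\|u\|_{L^p}$. This proves \eqref{Lp}.

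The force $\nabla\chi_r*u(X_i)$ is controlled by the average over $B(Y_i,2r)$ of either $|\nabla u|$ or $|u|/r$. By \eqref{good} and \eqref{Lp}, and since $\nabla^2\bar U$ is bounded,
\[
|\ddot\xi|_p\leq C|\xi|_p+C\min\{\|\nabla u\|_{L^p},\,r^{-1}\|u\|_{L^p}\}\leq C_p\ell^{-2}\big(rN^{-\delta/3}+|\xi|_p\big).
\]
Gr\"onwall's lemma, applied to $rN^{-\delta/3}+|\xi|_p+\ell|\dot\xi|_p$, gives
\[
\max_i\big(|\xi_i|+\ell|\dot\xi_i|\big)\leq CN^{1/p}\,rN^{-\delta/3}e^{C_pT_*/\ell}.
\]
With $C_*=20C_pT_*/\delta$, the right hand side is at most $CrN^{-7\delta/30}$. This improves the assumed bound, which therefore holds on $[0,T_*]$. Consequently
\[
W_1(\mu^N(t),g(t))\leq N^{-\delta/6}+CW_1\Big(\frac1N\sum_i\delta_{z_i},g_\e(0)\Big)+W_1(\bar g(t),g(t)).
\]
By \eqref{analytic}, the $g_\e(0)$ have a uniformly bounded moment of some order greater than $2$. We conclude by Lemma~\ref{lem:conc}(iii), the Borel--Cantelli lemma and Proposition~\ref{prop:CK}.
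\end{proof}

\section{Breakdown: proof of Theorem~\ref{thm:unstable}}\label{sec:unstable}

We pass from linear to nonlinear growth by a bootstrap of the type of Guo and Strauss \cite{GS}. The difficulty is that the noise becomes nonlinear in rare regions before it is visible at a typical point. We handle this with a slowly growing spatial weight, and with a bound on the potential that remains linear for large perturbations.

Divide $t$ and $x$ by $\e$. The torus $\bt_L$ now has side $L=1/\e$ and contains $n=N\e^d\geq N^{1-d\gamma}$ particles per unit volume. We identify functions and configurations with their periodic extensions to $\br^d$. Let $Z_i(0)=(x_i,v_i)$, and set
\[
Y_i=x_i+tv_i,\qquad\xi_i=X_i-Y_i,\qquad\mu_t=\frac1n\sum_i\delta_{Z_i},\qquad\mu^0_t=\frac1n\sum_i\delta_{(Y_i,v_i)} .
\]
The equations become $\ddot\xi_i=E(t,X_i)$, where $E=-\nabla\chi*U$ and $e^U-\Delta U=\rho:=\chi*\rho_\mu$.

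Differentiating $\chi(x-X_i(s)-(t-s)V_i(s))$ in $s$, we find
\[
\rho(t,x)-1=S_0+\int_0^t\!\int H\di\mu_s\di s,\qquad H(y,v)=-(t-s)E(s,y)\cdot\nabla\chi(x-y-(t-s)v),
\]
where $S_0=\chi*\rho_{\mu^0}-1$. Thus, in Fourier variables,
\be\label{volterra}
\hat U(t)+q(k)\int_0^t(t-s)\,\hat g_*((t-s)k)\,\hat U(s)\di s=\frac{\hat S_0+\hat S_1}{1+|k|^2},
\ee
where
\[
S_1=\int_0^t\!\int H\di(\mu_s-g_*)\di s-Q(U).
\]
The Laplace symbol of the left hand side of \eqref{volterra} is the function $D$ in \eqref{disp}.

Let $\omega_+>\omega$. On $\{\re\lambda\geq\omega_+\}$, $|D|$ is bounded below. Moreover $1/D-1$ and its $k$-derivatives are $O(\langle\lambda\rangle^{-2}\langle k\rangle^{-m})$ there, for every $m$. Inverting the transforms, we obtain
\be\label{duhamel}
U=U^{\lin}+(1-\Delta)^{-1}(S_1+\mathsf R*_{t,x}S_1),\qquad|\mathsf R(t,x)|\leq C_me^{\omega_+t}\langle x\rangle^{-m}\mathbf 1_{t>0},
\ee
where $U^{\lin}$ is the solution of \eqref{volterra} with $S_1=0$.

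\subsection{Growth of the noise}

Let $\varsigma(t)^2=\EE|U^{\lin}(t,x)|^2$, which does not depend on $x$, and let $\Sigma(t)=\|\varsigma\|_{L^2(t-1,t)}$.

\begin{lem}\label{lem:growth}
Fix $\eta\in(0,1)$, and let $t_*$ be the first time at which $\Sigma=\eta$. Then $t_*=(1+o(1))\log n/(2\omega)$. Moreover, for $0<\omega_-<\omega$ and $p<\infty$ there is $C$, independent of $\eta$, such that for large $N$
\[
\big(\EE|U^{\lin}(t,x)|^p\big)^{1/p}\leq C\eta e^{-\omega_-(t_*-t)},\qquad0\leq t\leq t_* .
\]
\end{lem}

\begin{proof}
Summing over $k\in\frac{2\pi}L\mathbb Z^d\setminus\{0\}$, we have
\[
U^{\lin}=\frac1N\sum_i\sum_k\Gamma_{k,v_i}(t)e^{ik\cdot(x-x_i)},\qquad\varsigma^2=\frac1{nL^d}\sum_k\int|\Gamma_{k,v}(t)|^2g_*(v)\di v .
\]
Here $\Gamma_{k,v}$ has the Laplace transform $\hat\chi(k)\big[(1+|k|^2)(\lambda+ik\cdot v)D(\lambda,k)\big]^{-1}$. In particular $|\Gamma_{k,v}|\leq C\langle k\rangle^{-d-1}e^{\omega_+t}$, and $\varsigma\leq Cn^{-1/2}e^{\omega_+t}$. For $k$ outside a large ball, the bound on $\Gamma$ holds with $\omega_-$ in place of $\omega_+$.

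Let $k_0$ lie in that ball. Choose $\omega_-<\omega'<\omega''<\omega$ such that $D(\cdot,k_0)$ has no zero with $\omega'\leq\re\lambda\leq\omega''$. The same is then true for $k$ near $k_0$. By the residue theorem,
\be\label{residue}
\Gamma_{k,v}(t)=P_{k,v}(t)+O(e^{\omega't}),
\ee
where $P_{k,v}$ depends continuously on $(k,v)$. It solves a linear differential equation with constant coefficients and of fixed order, whose characteristic roots stay in a compact subset of $\{\re\lambda>\omega''\}$. By compactness, its Cauchy data at a time $t'$ are controlled by its norm in $L^2(t'-1,t')$. Solving the equation backwards gives
\be\label{back}
|P_{k,v}(t)|\leq Ce^{-\omega''(t'-t)}\|P_{k,v}\|_{L^2(t'-1,t')},\qquad t\leq t' .
\ee

First take $k_0$ at which the rate $\omega$ is attained. Then $\hat\chi(k_0)\neq0$, so $P_{k_0,v}$ does not vanish identically. By \eqref{back}, $\|P_{k,v}\|_{L^2(t-1,t)}\geq ce^{\omega''t}$ for large $t$, on an open set of $(k,v)$ on which $g_*>0$. With \eqref{residue}, this gives $\Sigma(t)\geq cn^{-1/2}e^{\omega_-t}$ for $t\geq C$. Since $\omega_\pm$ are arbitrary, the asymptotics of $t_*$ follow.

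Next cover the ball by finitely many of the above neighbourhoods. By \eqref{residue} and \eqref{back}, there is $\omega'<\omega$ such that
\[
\varsigma(t)\leq Ce^{-\omega_-(t_*-t)}\big(\Sigma(t_*)+n^{-1/2}e^{\omega't_*}\big)\leq C\eta e^{-\omega_-(t_*-t)} .
\]
Finally, by Lemma~\ref{lem:conc}(i), $(\EE|U^{\lin}|^p)^{1/p}\leq C_p(\varsigma+e^{\omega_+t}/n)$. The last term is negligible if we take $\omega_+<2\omega$.
\end{proof}

From now on $\omega_\pm=(1\pm\frac1{20})\omega$. With overwhelming probability, for all $t\leq t_*$,
\be\label{discr}
|S_0|\leq n^{-0.49},\qquad\Big|\int h\di(\mu^0_t-g_*)\Big|\leq n^{-1/10}\|h\|_{W^{1,\infty}},
\ee
for every $h(x,v)$ whose support in $x$ lies in a unit ball. Both bounds follow from Lemma~\ref{lem:conc}(i). For the second, mollify $\mu^0_t-g_*$ in phase space at the scale $s=n^{-1/(2d+2)}$. This changes the integral by $O(s)\|h\|_{W^{1,\infty}}$, and the mollified measure is uniformly $\prec(ns^{2d})^{-1/2}=s$.

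We work on the event \eqref{discr}. On it, the $\mu^0_t$-mass over each unit ball lies between $c$ and $C$.

\subsection{Estimates on the electric field}

The periodic weight $\w(x)=\big(1+\sum_j(\frac L\pi\sin\frac{\pi x_j}L)^2\big)^{1/2}$ is comparable to $1+\operatorname{dist}(x,L\mathbb Z^d)$. It satisfies $|\nabla\w|\leq1$ and $|\Delta\w|\leq C/\w$. For a small $\beta>0$ and large $K,A$, set
\[
a(t,x)=A\eta\,e^{-\omega_-(t_*-t)}\w(x)^{\beta/K},\qquad b=a+(Ka)^K .
\]
We take $\eta$ so small that $b(t_*,0)\leq2A\eta\leq1$. Then, for $s\leq t\leq t_*$,
\be\label{weight}
\begin{gathered}
n^{-0.49}\leq b\leq\w^\beta,\qquad\w|\nabla b|+\w^2|\Delta b|\leq C\beta b,\\
b(s,y)\leq e^{-\omega_-(t-s)}(1+|x-y|)^\beta\, b(t,x).
\end{gathered}
\ee
If $|x-y|\leq C(1+b(t,y))$, then $\w(x)$ and $\w(y)$ are comparable, and hence so are $b(t,x)$ and $b(t,y)$.

\begin{lem}\label{lem:field}
There is $\beta>0$ with the following property. Suppose that, up to some time $t_1\leq t_*$,
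\be\label{hyp}
|\xi_i(t)|+|\dot\xi_i(t)|\leq b(t,Y_i(t))\qquad\text{for all }i .
\ee
Then, up to time $t_1$,
\[
|U|\leq Cb,\qquad|U-U^{\lin}|\leq C\,b\,(b+o(1))(1+b)^C,
\]
where $C$ does not depend on $K,A,\eta$.
\end{lem}

\begin{proof}
Only particles with $|Y_i-x|\leq C(1+b(t,x))$ contribute to $\rho(t,x)-1-S_0(t,x)$. Hence
\[
|\rho-1|\leq Ch,\qquad h:=b+b^{d+1}.
\]

\textit{Upper bound.} By \eqref{weight}, $|\Delta\log(1+C_1h)|\leq C\beta C_1h$. For $\beta$ small and $C_1$ large, $\log(1+C_1h)$ is thus a supersolution of $e^U-\Delta U=\rho$. Therefore $e^U\leq1+C_1h$, and $U\leq Cb$.

\textit{Lower bound.} Where $b$ is large, $\rho$ may vanish, so we build a subsolution from the particles. Let $R_i=2+b(t,Y_i)$ and $B_i=B(X_i,R_i)$. By Newton's theorem, the equation $-\Delta G_i=\delta_{X_i}-|B_i|^{-1}\mathbf 1_{B_i}$ has a non-negative solution supported in $\bar B_i$, and $\chi*G_i\leq CR_i$. Set
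\[
W=\frac1n\sum_iR_i^{-d-1}\,\chi*G_i .
\]
The particles contributing at a given point have mass $O((1+b)^d)$, so $0\leq W\leq C$. Those with $|Y_i-x|\leq1$ have mass at least $c$, and satisfy $\chi*\mathbf 1_{B_i}(x)=1$. Therefore
\[
-\Delta W\leq\rho-c(1+b)^{-2d-1}.
\]
Also $|\Delta\log(1+b)|\leq C\beta\w^{-2}\leq C\beta(1+b)^{-2d-1}$. For $\beta$ small and $C_2$ large, the function $W-(2d+1)\log(1+b)-C_2$ is thus a subsolution. Hence
\be\label{lower}
U\geq-(2d+1)\log(1+b)-C_2 .
\ee

Let $M=\max(-U/b)$, attained at $x_0$, and suppose that $M>0$. If $b(x_0)\geq1$, then $M\leq C$ by \eqref{lower}. Otherwise $U(x_0)\geq-C$, so $e^U-1\leq-cMb$ at $x_0$. Since $U+Mb$ has a minimum at $x_0$, at that point
\[
-C\beta Mb\leq\Delta U=e^U-\rho\leq-cMb+Cb .
\]
For small $\beta$ this again gives $M\leq C$. We have proved that $|U|\leq Cb$. It follows that $|E|+|\nabla E|\leq Cb$ and $|Q(U)|\leq Cb^2(1+b)^d$.

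\textit{The nonlinear source.} We have $|H|+|\nabla H|\leq C(1+t-s)^2b(s,y)$. Write $\mu_s-g_*=(\mu_s-\mu_s^0)+(\mu_s^0-g_*)$. Particle $i$ contributes at most $Cn^{-1}(1+t-s)^2b(s,Y_i)^2$ to $\int H\di(\mu_s-\mu_s^0)$, and it contributes only if $|x-Y_i|\leq C(1+t-s)(1+b(s,Y_i))$. By \eqref{weight} with $\beta\leq1/2$, this forces
\[
|x-Y_i|\leq C(1+t-s)^2(1+b(s,x))^2 .
\]
In the term $\mu_s^0-g_*$ the velocities are bounded, and we apply \eqref{discr} with a partition of unity. Altogether,
\[
\Big|\int H\di(\mu_s-g_*)\Big|\leq C(1+t-s)^C\big[b\,(b+n^{-1/10})(1+b)^C\big](s,x).
\]
Since $b$ decays exponentially backwards in time, $|S_1|\leq Cb\,(b+n^{-1/10})(1+b)^C$. Now use \eqref{duhamel}, \eqref{weight} and $2\omega_->\omega_+$:
\[
|U-U^{\lin}|\leq Cb\,\big(b+n^{-1/10}e^{(\omega_+-\omega_-)t_*}\big)(1+b)^C .
\]
The second term in the bracket is $n^{-1/20+o(1)}$.
\end{proof}

\subsection{Conclusion}

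\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
We first establish \eqref{hyp}. Fix $p>dK/\beta$, and let
\[
\Xi(t)=\|U^{\lin}(t)/a(t)\|_{L^p(\bt_L)},\qquad\Xi=\|\Xi(\cdot)\|_{L^p(0,t_*)} .
\]
Lemma~\ref{lem:growth}, applied with a rate between $\omega_-$ and $\omega$, gives $\EE\,\Xi\leq C_K/A$.

As long as \eqref{hyp} holds, we use the second bound of Lemma~\ref{lem:field} where $b\leq1$, and the first where $b>1$. This gives
\[
|E|\leq C\,\Xi(t)\,a+C\min\{b,b^2\}+o(1)\,b .
\]
Distinguishing the cases $Ka\leq1$ and $Ka>1$, we see that $\min\{b,b^2\}\leq C(a/K+(Ka)^K)$.

The initial speeds are bounded. For large $K$ we therefore have $a(s,Y_i(s))\leq e^{-\omega(t-s)/2}a(t,Y_i(t))$ for $s\leq t$. In particular, $(Ka)^K$ decays backwards along $Y_i$ at the rate $K\omega/2$. Hence
\[
|\xi_i(t)|+|\dot\xi_i(t)|\leq\int_0^t(1+t-s)|E(s,X_i(s))|\di s\leq C_0\Big(\Xi+\frac1K+o(1)\Big)\,b(t,Y_i(t)),
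\]
with $C_0$ independent of $K,A,\eta$.

Fix a large $K\geq4C_0$. Let $\mc G$ be the event on which \eqref{discr} holds and $4C_0\Xi\leq1$. By continuity, \eqref{hyp} holds on $\mc G$ up to time $t_*$. Moreover $\PP(\mc G^c)\leq C/A$ for large $N$.

\textit{Proof of (ii).} Let $I=(t_*-1,t_*)$. We have $\EE\int_I|U^{\lin}(t,0)|^2\di t=\eta^2$. By Lemma~\ref{lem:growth} with $p=4$, the contribution of $\mc G^c$ is at most $CA^{-1/2}\eta^2$. Fix $A$ so that this is at most $\frac34\eta^2$.

Then fix $\eta$ so small that, on $\mc G$, we have $|U-U^{\lin}|(t,0)\leq CA^2\eta^2+o(1)\leq\eta/4$. It follows that there is a deterministic $t'\in I$ with
\[
\EE\big[\mathbf 1_{\mc G}|U(t',0)|^2\big]\geq\eta^2/16 .
\]
The function $\mathsf h(u)=ue^u-e^u+1$ is non-negative, and is at least $cu^2$ on bounded sets. The law of $U$ is translation invariant, and $e^U$ has mean one. Hence
\[
\EE\,L^{-d}\int_{\bt_L}Ue^U(t')\di x=\EE\,\mathsf h(U(t',0))\geq c\eta^2 .
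\]
At time zero, testing the Poisson equation with $U$ and using Jensen's inequality gives
\[
\int|\nabla U|^2+Ue^U=\int\rho\,U\leq\int\rho\log\rho\leq\int S_0^2 .
\]
The initial field energy per unit volume thus has expectation $O(1/n)$.

We return to the original variables and set $t_N=\e t'$. Let $\Theta(v)=\min\{|v|^2,R_*^2\}$, where $g_*$ is supported in $\{|v|\leq R_*\}$. By the conservation of \eqref{energy},
\[
\EE\int\Theta\di\mu^N(t_N)\leq\EE\int|v|^2\di\mu^N(t_N)\leq\int\Theta\,g_*\di v-c\eta^2+O(1/n).
\]
Since $\Theta$ is bounded and Lipschitz, (ii) follows.

\textit{Proof of (i).} Call particle $i$ \textit{deflected} if $|\xi_i|+|\dot\xi_i|>n^{-\alpha/4}$ at some rescaled time $t\leq(1-\alpha)\log n/(2\omega)$. By \eqref{hyp}, on $\mc G$ no particle starting in the unit ball is deflected.

By translation invariance, the expected fraction of deflected particles is a constant times the expected $\mu_0$-mass of the deflected particles that start in the unit ball. By the Cauchy--Schwarz inequality, it is at most $C\PP(\mc G^c)^{1/2}\leq CA^{-1/2}$. As $A$ is arbitrary, this fraction tends to zero.

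In the original variables, couple $\mu^N(t)$ with the empirical measure of the free trajectories. The deflected particles contribute $o(1)$ in probability, uniformly in time, by the Cauchy--Schwarz inequality and \eqref{energy}. The others contribute at most $n^{-\alpha/4}$. Finally, the free empirical measure is within $(1+T_N)W_1(\mu^N(0),g_*)$ of $g_*$. Since $T_N\leq\log N$, this tends to zero by Lemma~\ref{lem:conc}(iii).
\end{proof}

\end{document}
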